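\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fpb}{\overline{\FF}_p}
\newcommand{\Qlb}{\overline{\QQ}_\ell}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\ttS}{\mathtt{S}}
\newcommand{\ttT}{\mathtt{T}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Iw}{\mathrm{Iw}}
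\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gys}{\mathrm{Gys}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Tate cycles and the affine symmetric group]{Tate cycles on quaternionic Shimura varieties mod $p$ and the affine symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>2$ be a prime that is inert in a totally real field. Tian and Xiao proved that Goren--Oort cycles generate the Tate classes in the generic cuspidal part of the middle cohomology of a quaternionic Shimura variety mod $p$, together with an analogue in every codimension. We give a short proof of their theorem. The Goren--Oort divisors define an action of the affine symmetric group on the cohomology, and the independence of the cycles follows by counting the weights of its translation subgroup. This replaces both the computation of the intersection matrix and the evaluation of its determinant.
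\end{abstract}

\maketitle

\section{Introduction}

The Tate conjecture \cite{Tate} predicts that Galois-invariant classes in $\ell$-adic cohomology come from algebraic cycles. Hilbert modular varieties modulo an inert prime are a good test for it, since they carry many invariant classes which do not come from characteristic zero.

Let $F$ be a totally real field of degree $g>1$, and let $p>2$ be inert in $F$. Let $X$ be the special fiber of a Hilbert modular variety for $F$ whose level $K$ is sufficiently small and hyperspecial at $p$. Fix a cuspidal representation $\pi$ of $\GL_2(\A_F)$ of parallel weight $2$ with nonzero $K$-invariants. Write $\alpha,\beta$ for the eigenvalues of $\Frob_{p^g}$ in the attached Galois representation. By \cite{BL}, the eigenvalues of $\Frob_{p^g}$ on $H^g(X_{\Fpb},\Qlb)[\pi]$ are the $\alpha^{g-j}\beta^j$, with multiplicities $\binom gj$. For even $g$ one therefore expects $\binom g{g/2}$ independent families of cycles of middle dimension. Tian and Xiao found them.

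\begin{theorem}[{\cite[Theorem 1.1]{TX19}}]\label{T:intro}
Suppose that $g$ is even. Let $\Sh_K(B_\infty)$ be the Shimura set of the totally definite quaternion algebra over $F$ that is split at all finite places.
\begin{enumerate}
\item There are $\binom g{g/2}$ closed subvarieties $Z_I\subset X_{\Fpb}$ of codimension $g/2$, each an iterated $\PP^1$-bundle over $\Sh_K(B_\infty)$, compatibly with prime-to-$p$ Hecke correspondences.
\item If $\alpha\ne\beta$, the resulting Gysin map
\[
\bigoplus_I H^0(\Sh_K(B_\infty),\Qlb)[\pi]\longrightarrow H^g(X_{\Fpb},\Qlb(g/2))[\pi]
\]
is injective. If $\alpha/\beta$ is not a root of unity, its image is the space of all classes fixed by a power of Frobenius. In that case the Tate conjecture holds for this $\pi$-component over every finite extension of $\FF_p$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of this theorem and of its general form \cite[Theorem 4.4]{TX19}.

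\begin{remark}
\begin{enumerate}
\item The proof in \cite{TX19} determines every entry of the intersection matrix of the cycles, by an induction on pairs of periodic semi-meanders. It then compares this matrix with a Gram matrix for the periodic Temperley--Lieb algebra, whose determinant is taken from \cite{GL,MS}. We need neither step. In exchange, we obtain no formula for the individual entries.
\item Xiao and Zhu \cite{XZ} developed a second method, for Shimura varieties of Hodge type. It computes the intersection matrix through the geometric Satake equivalence and the moduli of local shtukas. It has been extended to splitting models by van den Hove \cite{vdH}. Our argument is special to forms of $\GL_2$ and uses none of this theory.
\item As in \cite{TX19}, the starting points are the description of the Goren--Oort strata in \cite{TX16} and the known Frobenius eigenvalues. We state these inputs in \S\ref{S:coh} and Theorem~\ref{T:input}. No result of \cite{TX19} is assumed.
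\end{enumerate}
\end{remark}

\subsection{The general form of the theorem}
Now let $X$ be the special fiber of any quaternionic Shimura variety for $F$ with hyperspecial level at $p$, and let $d=\dim X$. We allow any regular weight. For $1\le r\le d/2$ there are $\binom dr$ Goren--Oort cycles $Z_I$ of codimension $r$. Each is an iterated $\PP^1$-bundle over a quaternionic Shimura variety $Y_I$ of dimension $d-2r$. Theorem~\ref{T:main} makes two assertions about the Gysin map from the middle cohomology of the $Y_I$ to that of $X$, on $\pi$-components.
\begin{itemize}
\item It is injective if $r=\lfloor d/2\rfloor$ and $\alpha\neq\beta$.
\item It is an isomorphism on the generalized Frobenius eigenspace corresponding to $\alpha^{d-r}\beta^r$, if $(\alpha/\beta)^{2n}\ne1$ for $1\le n\le d-r$.
\end{itemize}
Remark~\ref{R:compare} compares this with the statements in \cite{TX19}.

\subsection{Overview of the proof}
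There are $d$ Goren--Oort divisors, arranged in a circle, and each is a $\PP^1$-bundle. Restrict a class to the $i$-th divisor, integrate along the fibers, pull back, and apply the Gysin map. After rescaling, this gives an operator $e_i$ on the middle cohomology of $X$. The way in which \emph{two} divisors meet shows that the $e_i$ satisfy the Temperley--Lieb relations. Hence, for $d\geq3$, the reflections $1+e_i$ generate an action of the affine symmetric group $\Lambda\rtimes\gS_d$. This action preserves the span $N$ of the Goren--Oort cycles of codimension $r$.

The characters of the lattice $\Lambda$ that occur in $N$ are permuted by $\gS_d$, and the Temperley--Lieb relations leave very few possibilities for them. Apart from some degenerate cases, they are the arrangements of $(a,\dots,a,b,\dots,b)$ with $a\neq b$. For the relevant ones, each value occurs at least $r$ times. There are then at least $\binom dr$ arrangements, so $\dim N\ge\binom dr$. This is the bound we need.

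To deal with the degenerate cases, it is enough to compute a single operator, obtained by going once around the circle of divisors. For $r<d/2$, a power of it is Frobenius. For $r=d/2$, it is given by a Hecke operator at $p$.

\begin{example}
Let $d=4$, $r=2$ and $\alpha\ne\beta$. The six Goren--Oort cycles are independent because $(a,a,b,b)$ has six arrangements. If $b=-a$, these give only three characters of $\Lambda$. In that case the cycles $X_1\cap X_3$ and $X_2\cap X_4$ detect two different three-dimensional constituents of $N$.
\end{example}

The relevance of the Temperley--Lieb algebra was discovered in \cite{TX19}, and the intersection formulas for two divisors are the base cases of the induction there. Reflections defined by $\PP^1$-fibrations go back to the construction of Springer representations in \cite{KL}. The algebra in Section~\ref{S:alg} is an elementary special case of the theory of affine Hecke and Temperley--Lieb modules \cite{Kato,GL,Green}, and we prove it directly.

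\subsection*{Structure of the paper}
Section~\ref{S:strata} collects the facts about Goren--Oort divisors. Section~\ref{S:cycles} defines the cycles and describes their union. Section~\ref{S:cohomology} constructs the operators $e_i$ and proves the main theorem, assuming the algebraic Theorem~\ref{T:alg}. The latter is proved in Section~\ref{S:alg}.

\subsection{Notation}
Put $\gp=p\cO_F$ and fix a prime $\ell\ne p$. An isomorphism $\mathbb C\cong\overline\QQ_p$ identifies the set $\Sigma_\infty$ of real places of $F$ with the set of $p$-adic embeddings, which the Frobenius $\sigma$ permutes cyclically. We write $\Frob_q$ for the geometric Frobenius and $\underline p_F$ for the idele that is $p$ at $\gp$ and $1$ elsewhere. Cohomology and connected components are always taken over $\Fpb$. Numbered references to \cite{TX19} are to the arXiv text.

\section{Goren--Oort stratification}\label{S:strata}

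\subsection{Quaternionic Shimura varieties}\label{S:Sh}
We use the conventions of \cite{TX19}. Let $\ttS$ be a finite set of places of $F$ of even cardinality with $\gp\notin\ttS$. Put $\ttS_\infty=\ttS\cap\Sigma_\infty$ and choose $\ttT\subseteq\ttS_\infty$. Let $B_\ttS$ be the quaternion algebra ramified at $\ttS$, and let $G$ be $B_\ttS^\times$, viewed as a group over $\QQ$. We take the Deligne homomorphism that is the standard one at real places outside $\ttS$, is $z\mapsto z\bar z$ at places in $\ttT$, and is trivial at the other real places.

Let $X=\Sh(\ttS,\ttT)$ be the special fiber over $\FF_{p^{2g}}$ of the canonical integral model at level $K_p=\GL_2(\cO_{F_\gp})$. We regard it as a tower indexed by the sufficiently small tame levels $K^p$. The finite places in $\ttS$ will never change. We may therefore identify the groups $G(\A^{\infty,p})$ for varying $\ttS$, and \emph{equivariant} refers to this group. The center of $G(\A^\infty)$ acts on the tower through its prime-to-$p$ part, so it commutes with equivariant morphisms.

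The places in $\Sigma_\infty\setminus\ttS$ are called \emph{nodes}. There are $d=\dim X$ of them. For a node $\tau$, let $\tau^-=\sigma^{-n_\tau}\tau$ be the preceding node, with $n_\tau>0$ minimal, and let $\tau^+$ be the following one. If $d>0$, then $\sum_\tau n_\tau=g$.

Let $\Fr$ be the $p^{2g}$-Frobenius endomorphism of $X$, and let $S_\gp$ be the automorphism given by $\underline p_F^{-1}$. Put
\[
\Phi_X=\Fr\circ S_\gp^{-(d+2\#\ttT)}.
\]
If $d>0$, the reduced norm makes $\pi_0(X)$ a torsor under $C_F^+=\overline{F_+^\times}\backslash\A_F^{\infty,\times}/\cO_{F_\gp}^\times$. By Shimura's reciprocity law, $\Fr$ acts on it through $\underline p_F^{-2(d+2\#\ttT)}$. Since $S_\gp$ acts through $\underline p_F^{-2}$, the map $\Phi_X$ preserves every component.

\subsection{Cohomology}\label{S:coh}
Fix a regular multiweight $(\underline k,w)$, so that $k_\tau\ge2$ and $k_\tau\equiv w\pmod 2$. It determines an algebraic representation of $G$. Through the action of $K^p$ on the tower, this gives a lisse $\Qlb$-sheaf $\cL$ at each level. It follows that any equivariant morphism between our towers identifies their sheaves $\cL$ under pullback. We write $H^i(X)$ for the direct limit over $K^p$ of the cohomology of $\cL$, and we suppress Tate twists unless they matter. If $\ttS\ne\emptyset$, then $X$ is proper and $H^i(X)$ is a semisimple $G(\A^{\infty,p})$-module, by Matsushima's formula.

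Fix a cuspidal representation $\pi$ of $\GL_2(\A_F)$ of weight $(\underline k,w)$ which is unramified at $\gp$ and has a Jacquet--Langlands transfer $\pi_B$ to $B_\ttS^\times$. Put $M[\pi]=\Hom_{G(\A^{\infty,p})}(\pi_B^{\infty,p},M)$ and
\[
H(X)=H^d(X)[\pi].
\]
The Hecke operators $T_\gp$ and $S_\gp$ act on $\pi_\gp^{K_p}$ by $\alpha+\beta$ and $\alpha\beta/p^g$. We use the standard description of the cohomology \cite{BL,Rei}: one has $H^i(X)[\pi]=0$ for $i\ne d$, and $\Frob_{p^{2g}}$ has on $H(X)$ the eigenvalues
\[
\alpha^{2(d-j)}\beta^{2j}(\alpha\beta/p^g)^{2\#\ttT}\quad\text{with multiplicity }\tbinom dj,\qquad 0\le j\le d.
\]
The references treat $\ttT=\emptyset$. Changing $\ttT$ multiplies the Deligne homomorphism by a central one. This leaves the geometric tower unchanged and multiplies $\Fr$ by $S_\gp^{2\#\ttT}$, which gives the general case.

Put $\kappa=\alpha/\beta$ and $\varphi=p^{-gd}\Phi_X^*$. On $H(X)$, the operator $\varphi$ is a scalar multiple of $\Frob_{p^{2g}}$, and
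\begin{equation}\label{E:eigen}
\varphi\text{ has the eigenvalues }\kappa^{d-2j}\text{ with multiplicity }\tbinom dj,\qquad 0\le j\le d.
\end{equation}

\subsection{Unitary Shimura varieties}\label{S:unitary}
We recall the setting of \cite[\S\S3--4]{TX16}. Choose a CM extension $E/F$ in which the places of $\ttS$ are inert, and in which $\gp$ splits as $\gq\bar\gq$ if $d$ is even and is inert if $d$ is odd. Choose a lift $\tilde\ttS_\infty$ of $\ttS_\infty$ to embeddings of $E$. These data define a tower $X''$ over $\FF_{p^{2g}}$ for the group $G''=G\times_{F^\times}E^\times$. It carries an abelian scheme $A$ with an action of $\mathrm M_2(\cO_E)$.

At a point $x\in X''(\Fpb)$, the reduced Dieudonn\'e module of $A_x$ is a sum of rank two modules $D_{\tilde\tau}$, indexed by the embeddings of $E$. Its Frobenius $\mathsf F\colon D_{\tilde\tau}\to D_{\sigma\tilde\tau}$ has elementary divisors $(1,p)$ if $\tilde\tau$ lifts a node. Otherwise $\mathsf F$ is a bijection or $p$ times a bijection. So the iterate of $\mathsf F$ that leads from one node to the next is a power of $p$ times a map with elementary divisors $(1,p)$. We call the latter map a \emph{step}. The Goren--Oort divisor $X''_\tau$ is the zero scheme of the partial Hasse invariant at the node $\tau$. It contains $x$ exactly when the step into $\tau$, followed by the step out of $\tau$, is zero modulo $p$.

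Identify $\Sigma_\infty$ with $\ZZ/g\ZZ$, so that the nodes form a periodic subset of $\ZZ$. A \emph{link} is an increasing $g$-periodic bijection $\tau\mapsto\tau+m(\tau)$ between two such sets, with displacements $m(\tau)\ge0$. A \emph{link morphism} for it \cite[Definition 7.5]{TX16} is a morphism $\eta$ of the unitary towers, bijective on geometric points, together with a $p$-quasi-isogeny $A\to\eta^*A$. The quasi-isogeny must respect the endomorphisms, polarizations and tame level structures. It must also carry $\mathsf F^{m(\tau)}D_{\tilde\tau}$ onto $p^{t}D_{\sigma^{m(\tau)}\tilde\tau}$, with $t$ independent of the point. The \emph{indentation degree} is $n$ if the quasi-isogeny has degree $p^{2n}$ on $\gq$-divisible groups, and is $0$ if $\gp$ is inert. Displacements and indentation degrees add under composition.

For $d\ge2$ and a node $\tau$, put
\[
Y_\tau=\Sh(\ttS\cup\{\tau,\tau^-\},\ttT\cup\{\tau\}).
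\]
Let $Y''_\tau$ be the corresponding unitary tower, with the lift specified in \cite[\S5.3]{TX16}. Two nodes $\tau,\tau'$ are \emph{separated} if $\{\tau,\tau^-\}$ and $\{\tau',\tau'^-\}$ are disjoint.

\begin{theorem}[\cite{TX16}]\label{T:input}
Let $d\ge2$. The morphisms in \emph{(2)--(4)} are $G''(\A^{\infty,p})$-equivariant and defined over $\FF_{p^{2g}}$.
\begin{enumerate}
\item \emph{(Proposition 4.7.)} The $X''_\tau$ are smooth proper divisors, and any number of them meet transversally.
\item \emph{(Corollary 5.9, Proposition 6.4.)} There is a $\PP^1$-bundle $\pr_\tau\colon X''_\tau\to Y''_\tau$, with an $\mathrm M_2(\cO_E)$-linear $p$-quasi-isogeny $A\to\pr_\tau^*A$. The normal bundle of $X''_\tau$ has degree $-2p^{n_\tau}$ on the fibers.
\item \emph{(Proposition 7.12.)} Let $\tau,\tau'$ be separated. Then $X''_\tau\cap X''_{\tau'}$ is the preimage of $(Y''_\tau)_{\tau'}$ under $\pr_\tau$, and symmetrically. The two projections identify it with the fiber product of the $\PP^1$-bundles $(Y''_\tau)_{\tau'}$ and $(Y''_{\tau'})_\tau$ over their common base.
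\item \emph{(Theorem 7.16.)} If $d\ge3$, then $\pr_{\tau^+}$ maps $X''_\tau\cap X''_{\tau^+}$ isomorphically onto $Y''_{\tau^+}$. The map $\eta_\tau=\pr_\tau\circ\pr_{\tau^+}^{-1}\colon Y''_{\tau^+}\to Y''_\tau$ is finite flat of degree $p^{n_\tau+n_{\tau^+}}$. It is a link morphism for the link that moves $\tau^-$ to $\tau^+$ and fixes the other nodes. Its indentation degree is $n_{\tau^+}-n_\tau$ if $\gp$ splits.
\item \emph{(Example 7.7, Proposition 7.8; here any $d\geq1$ is allowed.)} A link morphism between two given towers is determined by its link and indentation degree. Up to a central element at $p$, Frobenius is a link morphism whose displacements all equal $2g$, with indentation degree divisible by $2g$.
\item \emph{(Theorem 5.2.)} Let $d$ be even. Over $\Fpb$, the intersection of all the Goren--Oort divisors of the quaternionic tower $X$ is equivariantly isomorphic to the Shimura set of $B_{\ttS\cup\Sigma_\infty}$ with Iwahori level at $\gp$.
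\end{enumerate}
\end{theorem}

The next proposition is a short form of the transfer in \cite[Construction 2.12]{TX19}.

\begin{prop}\label{P:transfer}
Parts \emph{(1)--(3)} of Theorem~\ref{T:input}, and the first two assertions of \emph{(4)}, hold for the quaternionic towers, with equivariant morphisms over $\FF_{p^{2g}}$. The square in \emph{(3)} commutes up to a central automorphism of its base.
\end{prop}

\begin{proof}
Let $C^1$ be the group of norm one finite ideles of $E$, modulo the global ones and the units at $p$. The character $(b,t)\mapsto t/\bar t$ of $G''$ defines an equivariant map $c\colon X''_{\Fpb}\to C^1$. By Hilbert's Theorem 90, the center of $G''(\A^\infty)$ surjects onto $C^1$, and $X_{\Fpb}$ is the fiber $c^{-1}(1)$. This holds on complex points, and so on special fibers, because the integral models are built from the same connected Shimura variety \cite[Corollary 2.17]{TX16}. By definition $X_\tau=X\cap X''_\tau$.

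The Deligne homomorphisms for $G''$ and $G$ differ by a homomorphism into $(E\otimes\mathbb R)^\times$. It is $\bar z$ at $\ttS_\infty\setminus\ttT$, $z^{-1}$ at $\ttT$, and trivial elsewhere, in the coordinates given by $\tilde\ttS_\infty$. By the reciprocity law for this torus, the Frobenius of $X$ is the restriction of that of $X''$, composed with a central element of $E_\gp^\times$. This element depends only on $\#\ttS_\infty-2\#\ttT$ and, in the split case, on the difference between the numbers of elements of $\tilde\ttS_\infty$ above $\gq$ and above $\bar\gq$. Both quantities are the same for $X$ and $Y_\tau$.

The function $(c\circ\pr_\tau)/c$ on $X''_\tau$ is constant on components and invariant under $G''(\A^{\infty,p})$. This group is transitive on $\pi_0(X''_\tau)=\pi_0(Y''_\tau)$, so the function is constant. After composing $\pr_\tau$ with a central element, we may assume that it equals $1$. Then $\pr_\tau$ restricts to $X_\tau\to Y_\tau$, and the restriction commutes with Frobenius by the previous paragraph. The assertions follow by passing to the fibers over $1$.
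\end{proof}

From now on we number the nodes cyclically by $i\in\ZZ/d\ZZ$, and write $X_i$, $Y_i$, $n_i$ and $\eta_i\colon Y_{i+1}\to Y_i$. The following lemma plays the role of \cite[Proposition 2.26]{TX19}.

\begin{lemma}\label{L:loop}
Let $d\ge3$ and put $u=\eta_1\circ\cdots\circ\eta_d\colon Y_1\to Y_1$. Then $u^{d-2}=\Phi_{Y_1}$.
\end{lemma}

\begin{proof}
The central elements chosen in the last proof cancel around the circle. So $u$ is the restriction of the same composite $u''$ on $Y''_1$. This is a link morphism of indentation degree $0$, and its displacements add up to $\sum(n_i+n_{i+1})=2g$. A link from a set of nodes to itself advances every node by a fixed number $k$ of nodes, and its displacements add up to $kg$. Hence $k=2$. Since $Y_1$ has $d-2$ nodes, all displacements of $(u'')^{d-2}$ equal $2g$.

In the split case, the central element $(p,p^{-1})\in E_\gq^\times\times E_{\bar\gq}^\times$ is a link morphism with displacements $0$ and indentation degree $\pm2g$, because $A[\gq^\infty]$ has height $4g$. So in both cases Theorem~\ref{T:input}(5) shows that $(u'')^{d-2}$ is Frobenius up to an element of $E_\gp^\times$. Thus $u^{d-2}=z\circ\Phi_{Y_1}$ for some $z\in E_\gp^\times$.

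The maps $\pi_0(Y_i)=\pi_0(X_i)\to\pi_0(X)$ are maps of $C_F^+$-torsors, hence bijective. They are compatible with the $\eta_i$, so $u$ preserves every component. As $\Phi_{Y_1}$ does too, $z$ fixes a component of $Y''_1$. Therefore $z/\bar z$ is trivial in $C^1$ and $z\bar z$ is trivial in $C_F^+$. The first condition says that $z$ is a unit times a power of $p$. The second then says that $z$ is a unit, since $\underline p_F$ has infinite order in $C_F^+$, as one sees by taking norms to $\QQ$. Units at $p$ act trivially on the tower.
\end{proof}

We also need to recognize the degeneracy maps of a Shimura set. Let $B$ be totally definite and split at $\gp$. Write $\Sh_J$ for its tower of Shimura sets with level $J$ at $\gp$, and $\Iw\subset K_p$ for the upper triangular Iwahori subgroup.

\begin{lemma}\label{L:rigid}
Every equivariant map $f\colon\Sh_{\Iw}\to\Sh_{K_p}$ is one of the two degeneracy maps, followed by a central automorphism.
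\end{lemma}

\begin{proof}
Write points as $[h,h_p]$ with $h\in G(\A^{\infty,p})$ and $h_p\in\GL_2(F_\gp)$. Put $\Gamma_J=B^\times\cap J$. By weak approximation, $\Gamma_J$ is dense in $J$ and $G(\A^{\infty,p})$ is transitive on $\Sh_J$. The stabilizer of $[1,1]$ is the closure of $\Gamma_J$. Since $B$ is definite, it lies in $\Gamma_JZ$, where $Z$ is the center of $G(\A^{\infty,p})$.

If $f([1,1])=[h,1]$, then $h\Gamma_{\Iw}h^{-1}\subseteq\Gamma_{K_p}Z$. Hence $h$ conjugates the commutators of $\Gamma_{\Iw}$ into $B$. These commutators generate $B$ as an $F$-algebra, by density. So $h$ normalizes $B$, and the Skolem--Noether theorem gives $h=bz$ with $b\in B^\times$ and $z\in Z$. Now $b\Gamma_{\Iw}b^{-1}\subseteq F^\times\Gamma_{K_p}$. By density again, $\Iw$ fixes the vertex $b^{-1}F_\gp^\times K_p$ of the Bruhat--Tits tree. The only vertices fixed by $\Iw$ are the two ends of its edge. Since $f([h',1])=[zh',b^{-1}]$ for all $h'$, the lemma follows.
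\end{proof}

\section{Goren--Oort cycles}\label{S:cycles}

\subsection{Definition of the cycles}\label{S:def}
Let $I$ be a set of $r\le d/2$ nodes. We define a closed subvariety $Z_I\subseteq X$ and a morphism $\pr_I\colon Z_I\to Y_I$ by induction on $r$. For $I=\emptyset$, put $Z_I=Y_I=X$. Otherwise choose $\tau\in I$ with $\tau^-\notin I$. Then $I\setminus\{\tau\}$ is a set of nodes of $Y_\tau$, and we put
\[
Z_I=\pr_\tau^{-1}\big(Z_{I\setminus\{\tau\}}(Y_\tau)\big),\qquad \pr_I=\pr_{I\setminus\{\tau\}}\circ\pr_\tau .
\]
Two different choices $\tau,\tau'$ are separated, and each remains a possible choice after the other has been removed. By Proposition~\ref{P:transfer} and induction, $Z_I$ does not depend on the choices, and $\pr_I$ is well defined up to a central automorphism of $Y_I$.

By construction, $Z_I$ is smooth of codimension $r$ and stable under $G(\A^{\infty,p})$. The map $\pr_I$ is an equivariant $r$-times iterated $\PP^1$-bundle over a quaternionic Shimura variety of dimension $d-2r$. If the nodes in $I$ are pairwise separated, then $Z_I=\bigcap_{\tau\in I}X_\tau$.

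These are the cycles of \cite[\S3.7]{TX19}. The periodic semi-meander attached to $I$ has as its arcs the pairs $\{\tau^-,\tau\}$ removed in the induction, and $I$ is its set of right end-nodes.

\subsection{Slopes}
Let $X^{(r)}$ be the union of the $Z_I$ with $\#I=r$. For $r\ge1$, the definition gives
\begin{equation}\label{E:union}
X^{(r)}=\bigcup_\tau\pr_\tau^{-1}\big(Y_\tau^{(r-1)}\big).
\end{equation}
Fix an embedding $\tilde\tau_0$ of $E$. For $x\in X(\Fpb)$, let $2\delta(x)\geq 0$ be the difference between the two slopes of the $\sigma^{2g}$-linear operator $\mathsf F^{2g}$ on $D_{\tilde\tau_0}[1/p]$. This is an isogeny invariant, so $\delta(\pr_\tau(x))=\delta(x)$ for $x\in X_\tau$.

The following description was suggested by X.~Zhu \cite[\S1.3]{TX19}. For the supersingular locus, see also \cite{LT}.

\begin{lemma}\label{L:newton}
The points of $X^{(r)}$ are those with $\delta(x)\le d-2r$. In particular, $\pr_\tau$ maps $X^{(r)}\cap X_\tau$ into $Y_\tau^{(r-1)}$ for $r\geq1$.
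\end{lemma}

\begin{proof}
Up to a power of $p$, the operator $\mathsf F^{2g}$ is a product of $2d$ steps. This product is integral and its determinant has valuation $2d$. So $\delta\le d$, which is the case $r=0$.

Let $r\geq1$. Each step has rank one modulo $p$. If $x$ lies on no divisor, then no two consecutive steps compose to zero modulo $p$, so no product of consecutive steps vanishes modulo $p$. The product above then has a slope $0$, and $\delta(x)=d$. Thus every point with $\delta(x)\le d-2r$ lies on some $X_\tau$. We conclude by \eqref{E:union} and induction, since $d-2r=(d-2)-2(r-1)$.
\end{proof}

\section{Cohomology of Goren--Oort cycles}\label{S:cohomology}

\subsection{Gysin and restriction maps}\label{S:Gys}
Let $\iota_I\colon Z_I\hookrightarrow X$ be the inclusion. Define
\[
\Gys_I=\iota_{I*}\pr_I^*\colon H(Y_I)\to H(X),\qquad \Res_I=\pr_{I*}\iota_I^*\colon H(X)\to H(Y_I).
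\]
These maps commute with $\varphi$. Indeed, $d+2\#\ttT$ is the same for $X$ and $Y_I$, and the factor $p^{-gd}$ in $\varphi$ accounts for the Tate twist.

By the projective bundle formula, $H^{d-2r}(Z_I)$ is a direct sum of $H^{d-2r}(Y_I)$ and of copies of cohomology groups of $Y_I$ of lower degree. So it is semisimple if $r\geq1$, and its $\pi$-component is $H(Y_I)$. By base change, $\Gys_I$ and $\Res_I$ are composites of the maps $\Gys_\tau$ and $\Res_\tau$ for the successive divisors in \S\ref{S:def}.

The self-intersection formula and Theorem~\ref{T:input}(2) give
\begin{equation}\label{E:self}
\Res_\tau\Gys_\tau=-2p^{n_\tau}.
\end{equation}
Hence each $\Res_I\Gys_I$ is a nonzero scalar, and each $\Gys_I$ is injective. We put
\[
e_i=p^{-n_i}\,\Gys_i\Res_i\in\mathrm{End}(H(X)).
\]
This operator commutes with $\varphi$. It does not change if $\pr_i$ is composed with an equivariant automorphism of $Y_i$.

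\begin{prop}\label{P:TL}
If $d\ge3$, then
\begin{equation}\label{E:TL}
e_i^2=-2e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(j\ne i\pm1).
\end{equation}
If $d\geq2$ and the nodes in $I$ are pairwise separated, then $e_I:=\prod_{i\in I}e_i$ equals $p^{-\sum_{i\in I}n_i}\Gys_I\Res_I$. In particular, $\Gys_I$ identifies $H(Y_I)$ with $e_IH(X)$.
\end{prop}

\begin{proof}
The first relation is \eqref{E:self}. Since $X_i$ and $X_{i+1}$ meet transversally, Theorem~\ref{T:input}(4) gives
\begin{equation}\label{E:adjacent}
\Res_{i+1}\Gys_i=\eta_i^*,\qquad \Res_i\Gys_{i+1}=\eta_{i*}.
\end{equation}
We have $\eta_{i*}\eta_i^*=p^{n_i+n_{i+1}}$. The same holds for $\eta_i^*\eta_{i*}$, because $H(Y_i)$ and $H(Y_{i+1})$ have the same dimension. This proves the second relation.

Let $i,j$ be separated, and mark the maps for $Y_i$ and $Y_j$ with superscripts. We may absorb the central automorphism of Proposition~\ref{P:transfer} into one of the projections. Then transversality and base change in the square of Theorem~\ref{T:input}(3) give
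\[
\Res_i\Gys_j=\Gys^{Y_i}_j\Res^{Y_j}_i,\qquad \Res^{Y_j}_i\Res_j=\Res^{Y_i}_j\Res_i .
\]
Hence $\Res_i\,e_j=e_j^{Y_i}\,\Res_i$. For $i\in I$ we obtain
\[
e_i\prod_{j\in I\setminus\{i\}}e_j=p^{-n_i}\Gys_i\Big(\prod_{j\in I\setminus\{i\}}e_j^{Y_i}\Big)\Res_i,
\]
and the formula for $e_I$ follows by induction. Its right side does not depend on the order of the factors, which gives the third relation.
\end{proof}

Let $N_r(X)\subseteq H(X)$ be the sum of the images of the $\Gys_I$ with $\#I=r$.

\begin{lemma}\label{L:stable}
For $1\le r\le d/2$, the subspace $N_r(X)$ is stable under all the $e_i$.
\end{lemma}

\begin{proof}
We have $\Gys_iN_{r-1}(Y_i)\subseteq N_r(X)$ by the definition of the cycles. It remains to show that $\Res_iN_r(X)\subseteq N_{r-1}(Y_i)$. We work at a finite level.

Let $\tilde N_r(X)\subseteq H^d(X)$ be the span of the classes that are supported on an irreducible closed subset of $X^{(r)}$. Such a subset lies in a connected component of some $Z_I$, which is smooth. By purity, $\tilde N_r(X)$ is therefore the sum of the Gysin images of the $H^{d-2r}(Z_I)$. By \S\ref{S:Gys}, its $\pi$-component is $N_r(X)$.

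Let $C$ be a component of $Z_I$ and let $\xi\in H^{d-2r}(C)$. The Gysin image of $\xi$ comes from $\xi\cup\cl(C)$, where $\cl(C)\in H^{2r}_C(X,\Qlb(r))$. If $C\subseteq X_i$, its restriction to $X_i$ is supported on $C$. Otherwise $C\cap X_i$ has pure codimension $r$ in $X_i$. By semi-purity, $H^{2r}_{C\cap X_i}(X_i,\Qlb(r))$ is then the sum of the groups with support in the irreducible components of $C\cap X_i$.

In both cases, the restriction is a sum of classes, each supported on an irreducible closed subset $C'$ of $X^{(r)}\cap X_i$. The direct image of such a class is supported on $\pr_i(C')$. This is an irreducible closed subset of $Y_i^{(r-1)}$, by Lemma~\ref{L:newton}.
\end{proof}

We now compute the operators that go around the circle. Put $U=e_1e_de_{d-1}\cdots e_2$. For even $d$, put $I_o=\{1,3,\dots,d-1\}$ and $I_e=\{2,4,\dots,d\}$.

\begin{prop}\label{P:loops}
\begin{enumerate}
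\item If $d\ge3$, then $U^{d-2}=\varphi$ on $e_1H(X)$.
\item If $d\geq 2$ is even and $\alpha\ne\beta$, then $e_{I_o}e_{I_e}$ acts on the line $e_{I_o}H(X)$ by a scalar different from $4$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{E:adjacent}, we have $U\,\Gys_1=p^{-g}\,\Gys_1\,\eta_d^*\cdots\eta_1^*=p^{-g}\,\Gys_1\,u^*$. Now apply Lemma~\ref{L:loop}.

(2) The cycles $Z_{I_o}$ and $Z_{I_e}$ meet transversally in $\bigcap_iX_i$, which is $\Sh_{\Iw}$ by Theorem~\ref{T:input}(6). Their projections restrict to two equivariant maps $f,f'\colon\Sh_{\Iw}\to\Sh_{K_p}$. By Proposition~\ref{P:TL}, the scalar in question is the eigenvalue of
\[
p^{-g}(\Res_{I_o}\Gys_{I_e})(\Res_{I_e}\Gys_{I_o})=p^{-g}f_*f'^*f'_*f^*
\]
on $H(Y_{I_o})$. Central automorphisms cancel in this expression. So by Lemma~\ref{L:rigid} we may assume that $f$ and $f'$ are degeneracy maps.

If they are different, then $f_*f'^*f'_*f^*$ is the product of $T_\gp$ and its transpose $S_\gp^{-1}T_\gp$. The scalar is then
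\[
(\alpha+\beta)^2/\alpha\beta=4+(\alpha-\beta)^2/\alpha\beta.
\]
If they are equal, the scalar is $(p^g+1)^2/p^g$. Neither value is $4$, so we do not need to decide which case occurs.
\end{proof}

The remaining ingredient is purely algebraic. Its proof is given in Section~\ref{S:alg}.

\begin{theorem}\label{T:alg}
Let $d\ge3$. Let $N$ be a finite-dimensional $\Qlb$-vector space with operators $e_i$, $i\in\ZZ/d\ZZ$, that satisfy \eqref{E:TL}. Let $1\le r\le d/2$ and $I=\{1,3,\dots,2r-1\}$, and suppose that $e_IN\ne0$.
\begin{enumerate}
\item Suppose that $r<d/2$ and that $1$ is not an eigenvalue of $U^{d-2}$ on $e_1N$. Then $\dim N\ge\binom dr$. If $d=2r+1$, then $\dim N\ge\binom dr\dim e_IN$.
\item Suppose that $r=d/2$, that $e_{I_e}N\ne0$, and that $4$ is not an eigenvalue of $e_{I_o}e_{I_e}$ on $e_{I_o}N$. Then $\dim N\ge\binom dr$.
\end{enumerate}
\end{theorem}

We can now prove the main theorem.

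\begin{theorem}\label{T:main}
Let $X=\Sh(\ttS,\ttT)$ and $\pi$ be as in \S\S\ref{S:Sh}--\ref{S:coh}, and let $1\le r\le d/2$. Consider
\[
\Gys=\sum_I\Gys_I\colon\bigoplus_{\#I=r}H^{d-2r}(Y_I,\cL)[\pi]\longrightarrow H^d(X,\cL(r))[\pi].
\]
\begin{enumerate}
\item Each of the $\binom dr$ cycles $Z_I$ is a smooth closed subvariety of codimension $r$, stable under the tame Hecke action. It is an equivariant $r$-times iterated $\PP^1$-bundle over $Y_I$.
\item If $r=\lfloor d/2\rfloor$ and $\alpha\ne\beta$, then $\Gys$ is injective.
\item Suppose that $(\alpha/\beta)^{2n}\ne1$ for $1\le n\le d-r$. Then $\Gys$ is an isomorphism on the generalized eigenspaces of $\Frob_{p^{2g}}$ for the eigenvalue
\[
\lambda=\alpha^{2(d-r)}\beta^{2r}(\alpha\beta/p^g)^{2\#\ttT}p^{-2gr},
\]
and $\Frob_{p^{2g}}$ acts on them by the scalar $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) was shown in \S\ref{S:def}. Let $N=N_r(X)$ be the image of $\Gys$. It is stable under $\varphi$, and under the $e_i$ by Lemma~\ref{L:stable}. For any set $J$ of $r$ pairwise separated nodes, Proposition~\ref{P:TL} gives $e_JN=e_JH(X)\cong H(Y_J)$. Put $I=\{1,3,\dots,2r-1\}$.

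(2) Suppose first that $d=2r$, so that the source has dimension $\binom dr$. If $d=2$, the lines $e_1H(X)$ and $e_2H(X)$ are distinct. Otherwise $e_1e_2$ would act on them by $(-2)^2=4$, contrary to Proposition~\ref{P:loops}(2). If $d\ge4$, then Proposition~\ref{P:loops}(2) and Theorem~\ref{T:alg}(2) give $\dim N\ge\binom dr$.

Suppose next that $d=2r+1$. The source has dimension $2\binom dr$. By \eqref{E:eigen}, the eigenvalues of $\varphi$ on it, and hence on $N$, are $\kappa^{\pm1}\ne1$. Since $\dim e_IN=2$, Proposition~\ref{P:loops}(1) and Theorem~\ref{T:alg}(1) give $\dim N\ge2\binom dr$.

(3) The eigenvalue $\lambda$ of Frobenius corresponds to the eigenvalue $\mu=\kappa^{d-2r}$ of $\varphi$. By \eqref{E:eigen} and the hypothesis, $\mu$ has multiplicity one on each $H(Y_J)$ with $\#J=r$, and multiplicity $\binom dr$ on $H(X)$. So the two generalized eigenspaces have dimension $\binom dr$, and $\varphi$ is scalar on the one in the source. It is enough to show that the generalized $\mu$-eigenspace $N_\mu$ of $N$ has dimension at least $\binom dr$.

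If $d=2r$, this follows from (2). If $d>2r$, then $\mu\ne1$. The space $N_\mu$ is stable under the $e_i$, and $e_IN_\mu\cong H(Y_I)_\mu\ne0$. We conclude by Proposition~\ref{P:loops}(1) and Theorem~\ref{T:alg}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:intro}]
Take $\ttS=\ttT=\emptyset$, $\cL=\Qlb$ and $r=g/2$. Each $Y_I$ is then the Shimura set of $B_\infty$ over $\Fpb$. By strong multiplicity one, the $\pi$-components at level $K$ agree with those above. Part (1) and the injectivity follow from Theorem~\ref{T:main}(1) and (2).

The image of $\Gys$ consists of linear combinations of cycle classes, so it is fixed by a power of Frobenius. The central character of $\pi$ has finite order, so $\Frob_{p^{2g}}$ acts on $H^g(X,\Qlb(g/2))[\pi]$ as a root of unity times $\varphi$. Suppose that $\kappa$ is not a root of unity. By \eqref{E:eigen}, every class fixed by a power of Frobenius lies in the generalized $1$-eigenspace of $\varphi$. This space is the image of $\Gys$, by Theorem~\ref{T:main}(3). Averaging the cycles over their Galois conjugates gives the Tate conjecture over any given finite field.
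\end{proof}

\begin{remark}\label{R:compare}
\begin{enumerate}
\item Theorem~\ref{T:main}(3) contains \cite[Theorems 1.6(2) and 4.4(2)]{TX19}, where the condition on $\alpha/\beta$ is imposed for all $n\le d$. For $r=d/2$ it requires only $n\le d/2$. In parallel weight $2$ it then says that the $\lambda$-eigenspace is spanned by cycle classes. This is \cite[Theorem 4.4(2$'$)]{TX19}, which is phrased in terms of Frobenius invariants, that is, for $\lambda=1$.
\item In the introductory statement \cite[Theorem 1.6(1)]{TX19}, injectivity for $\alpha\neq\beta$ is asserted for every $r$. The restriction $r=\lfloor d/2\rfloor$ in Theorem~\ref{T:main}(2) is in fact necessary. For $d=5$ and $r=1$, the source has dimension $40$ and the target has dimension $32$. More generally, let $m=d-2r\ge2$ and suppose that $\kappa$ is not a root of unity. Then $\kappa^{m-2}$ has multiplicity $m\binom dr$ on the source, and the smaller multiplicity $\binom d{r+1}=\frac{m+r}{r+1}\binom dr$ on the target.
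\end{enumerate}
\end{remark}

\section{Weights of the affine symmetric group}\label{S:alg}

This section proves Theorem~\ref{T:alg}. Throughout, $d\ge3$, and a \emph{module} is a finite-dimensional $\Qlb$-vector space with operators satisfying \eqref{E:TL}.

\subsection{The group action}
Let $W$ be the group of bijections $w$ of $\ZZ$ such that $w(n+d)=w(n)+d$ and $\sum_{n=1}^d(w(n)-n)=0$. It is the Coxeter group of type $\tilde A_{d-1}$ \cite[\S8.3]{BB}, and its generator $s_i$ exchanges $i+kd$ with $i+1+kd$ for all $k$. We have $W=\Lambda\rtimes\gS_d$. Here $\gS_d=\langle s_1,\dots,s_{d-1}\rangle$, and $\Lambda=\{\nu\in\ZZ^d:\sum\nu_i=0\}$ acts by $n\mapsto n+d\nu_n$. The last generator is $s_d=t\cdot(1\,d)$, with $t=\pm(1,0,\dots,0,-1)\in\Lambda$.

On a module, put $s_i=1+e_i$. The relations \eqref{E:TL} give $s_i^2=1$ and
\[
s_is_{i+1}s_i=1+e_i+e_{i+1}+e_ie_{i+1}+e_{i+1}e_i=1-s_i-s_{i+1}+s_is_{i+1}+s_{i+1}s_i .
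\]
The right side is symmetric in $i$ and $i+1$. So the braid relations hold, and $W$ acts. The same identity, for $i=1$ and after conjugation, shows that
\begin{equation}\label{E:anti}
\sum_{w\in\gS(\{i,j,k\})}\mathrm{sgn}(w)\,w=0\qquad\text{for any three distinct }i,j,k\in\{1,\dots,d\}.
\end{equation}
Expanding $s_is_{i+1}e_i$ gives one more identity:
\begin{equation}\label{E:slide}
e_{i+1}v=s_is_{i+1}v\qquad\text{for }v\in\mathrm{im}(e_i).
\end{equation}

A character of $\Lambda$ is given by a tuple $x\in(\Qlb^\times)^d$, up to a common scalar. A simple module $V$ is the direct sum of its weight spaces $V_x$, and its weights form a single $\gS_d$-orbit. Each $V_x$ is irreducible under the stabilizer of the character $x$ in $\gS_d$.

\begin{lemma}\label{L:simple}
A simple module $V$ is of one of the following types.
\begin{enumerate}
\item[(a)] The lattice $\Lambda$ acts trivially.
\item[(b)] The weights are the arrangements of $j$ copies of $a$ and $d-j$ copies of $b$, where $a\ne b$ and $0<j<d$. As an $\gS_d$-module, $V$ is the permutation module on the $j$-element subsets of $\{1,\dots,d\}$.
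\item[(c)] We have $d=2n$, and the weights are the arrangements of $n$ copies of $1$ and $n$ copies of $-1$. Each $V_x$ is a line, and $\dim V=\frac12\binom dn$. Every $w\in\gS_d$ with $wx=-x$ acts on $V_x$ by a sign $\epsilon(V)$ that depends only on $V$.
\item[(d)] We have $d=3$, and the weights are arrangements of the three cube roots of unity.
\end{enumerate}
Outside type \emph{(a)}, we have $e_iV_x=0$ whenever $x_i=x_{i+1}$, with indices taken modulo $d$.
\end{lemma}

\begin{proof}
Let $x$ be a non-constant weight. Apply \eqref{E:anti} to $V_x$ and project back to $V_x$. Only the terms for which $wx$ is proportional to $x$ survive.

Suppose that $x_i=x_j$, and choose $k$ with $x_k\ne x_i$. Then only $1$ and $(i\,j)$ survive, so $(i\,j)$ acts trivially on $V_x$. This proves the last assertion; for $i=d$, note that $t$ acts trivially on $V_x$ when $x_d=x_1$.

Suppose that $x_i,x_j,x_k$ are distinct. Some $w\ne1$ must survive, and it satisfies $wx=cx$ with $c\ne1$. Such a $w$ fixes no index. So $d=3$ and $w$ is a $3$-cycle, which is type (d).

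Otherwise $x$ takes two values $a$ and $b$, with multiplicities $j$ and $d-j$, and the subgroup $\gS_j\times\gS_{d-j}$ fixing the tuple $x$ acts trivially on $V_x$. If this subgroup is the whole stabilizer of the character, then $V_x$ is a line and we are in type (b). If not, then $wx=cx$ for some $w$ and some $c\ne1$. This forces $b=-a$ and $d=2j$, and the subgroup has index two in the stabilizer. Then $V_x$ is a line on which the quotient acts by a sign. By conjugation, the sign is the same for all weights. This is type (c).
\end{proof}

The operator $e_I$ is a nonzero multiple of an idempotent. Hence $\dim e_IN$ is the sum of the $\dim e_IV$ over the composition factors $V$ of $N$. The hypotheses on eigenvalues in Theorem~\ref{T:alg} also pass to these factors.

If $V$ is of type (b) and $I=\{1,3,\dots,2r-1\}$, then $e_IV$ is the subspace on which $s_1,s_3,\dots,s_{2r-1}$ all act by $-1$. Only the subsets that contain exactly one element of each pair $\{2i-1,2i\}$, $i\le r$, contribute to it. Therefore
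\begin{equation}\label{E:count}
\dim e_IV=\binom{d-2r}{j-r}.
\end{equation}
This is nonzero only if $r\le j\le d-r$, and in that case $\dim V=\binom dj\ge\binom dr$.

\subsection{The case $r<d/2$}
By \eqref{E:slide}, the operator $U$ acts on $e_1N$ as the element
\[
w=(s_ds_{d+1})\cdots(s_2s_3)(s_1s_2)\in W.
\]
The factor $s_is_{i+1}$ adds $1$ to the elements of $\{i,i+1\}+d\ZZ$, and it is increasing on the complement of this set. Hence $w$ adds $d$ to the elements of $\{1,2\}+d\ZZ$, and it is an increasing bijection of the complement. The complement has $d-2$ elements in each period, so $w^{d-2}$ translates it by a multiple of $d$. Since the total displacement is zero, we find
\[
w^{d-2}=(d-2,d-2,-2,\dots,-2)\in\Lambda .
\]
This element acts on a weight space $V_x$ by $(x_1x_2)^d/(x_1\cdots x_d)^2$, which equals $1$ in types (a), (c) and (d).

Let $V$ be a composition factor of $N$ with $e_IV\ne0$. Then $e_1V\ne0$, and $U^{d-2}$ is not the identity on $e_1V$. So $V$ is of type (b), and $\dim V\ge\binom dr$ by \eqref{E:count}. If $d=2r+1$, then \eqref{E:count} also gives $\dim e_IV=1$, so there are $\dim e_IN$ such factors. This proves Theorem~\ref{T:alg}(1).

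\subsection{The case $r=d/2$}
Choose composition factors $V$ and $V'$ of $N$ with $e_{I_o}V\ne0$ and $e_{I_e}V'\ne0$. Since $d$ is even, neither is of type (d).

We first exclude type (a). In that type $s_d=(1\,d)$, so a $d$-cycle conjugates $e_{I_e}$ to $e_{I_o}$. It is therefore enough to treat $V$. Take a nonzero $v\in e_{I_o}V$, and put $v'=e_{d-2}\cdots e_4e_2v$. Repeated use of \eqref{E:slide} gives $v'=cv$, with $c=s_1s_2\cdots s_{d-2}$. We have $cs_{d-1}c^{-1}=(1\,d)=s_d$ and $s_{d-1}v=-v$. Hence $s_dv'=-v'$, and
\[
e_{I_e}v=e_dv'=-2v'.
\]
On the other hand, $e_ie_{i+1}v=v$ for odd $i$, so
\[
e_{I_o}v'=e_{d-1}(e_{d-3}e_{d-2})\cdots(e_1e_2)v=-2v .
\]
Thus $e_{I_o}e_{I_e}v=4v$, contrary to the hypothesis.

Choose weights $x$ of $V$ and $x'$ of $V'$ with $e_{I_o}V_x\ne0$ and $e_{I_e}V'_{x'}\ne0$. By Lemma~\ref{L:simple}, we have $x_i\ne x_{i+1}$ for odd $i$, and $x'_i\ne x'_{i+1}$ for even $i$. So both weights take each of their two values $r$ times. If $V$ or $V'$ is of type (b), it has dimension $\binom dr$, and we are done.

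Suppose finally that both are of type (c). The element $s_1s_3\cdots s_{d-1}$ sends $x$ to $-x$, so it acts on $V_x$ by $\epsilon(V)$. Since $e_is_i=-e_i$, we also have $e_{I_o}s_1s_3\cdots s_{d-1}=(-1)^re_{I_o}$. Hence $\epsilon(V)=(-1)^r$.

In the same way, $s_2s_4\cdots s_d$ acts on $V'_{x'}$ by $(-1)^r$. This element is the product of $t$ and a permutation that sends $x'$ to $-x'$. As $x'_d=-x'_1$, the translation $t$ acts by $-1$. Hence $\epsilon(V')=-(-1)^r$. So $V$ and $V'$ are not isomorphic, and
\[
\dim N\ge\dim V+\dim V'=\binom dr .
\]
This completes the proof of Theorem~\ref{T:alg}. \qed

\end{document}
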